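\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}
\newtheorem{rema}[prop]{Remark}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\virt}{^{\mathrm{vir}}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\virtloc}{^{\mathrm{vir}}_{\mathrm{loc}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\dv}{div}
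\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\At}{At}

\title[Cosection localization in positive characteristic]{Cosection localization and divisibility of virtual cycles in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}\label{S:Intro}

The virtual fundamental class of Li-Tian \cite{LT} and Behrend-Fantechi \cite{BF} makes sense over any field. So do torus localization (\cite{GP}) and virtual pullback (\cite{Man}). The cosection localization of Kiem and Li (\cite{KL}) does not. Over $\CC$, it says that a homomorphism $\sigma:Ob_X\to\sO_X$ from the obstruction sheaf forces the virtual class onto the zero locus $X(\sigma)$ of $\sigma$. Chang, Kiem and Li (\cite{CKL}) showed that the localized class satisfies the virtual pullback, torus localization and wall crossing formulas. In characteristic $p$ the principle is false, since $\Spec k[x]/(x^p)$ has a surjective cosection and virtual degree $p$. It also fails for some Hilbert schemes of curves on Enriques surfaces (cf. Example \ref{Enriques}).

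In this paper we determine what takes its place. Over an algebraically closed field $k$ of characteristic $p$, we prove
\begin{enumerate}
\item a cone reduction theorem modulo all powers of $p$,
\item a $p$-adic localization formula for any number of cosections and
\item virtual pullback and torus localization formulas modulo $p$ for closed cosections.
\end{enumerate}

\medskip
The main result is (2). Let $\sigma_1,\dots,\sigma_r$ be cosections. For $0\le j<r$, let $X_j\subset X$ be the locus where $(\sigma_1,\dots,\sigma_{j+1}):Ob_X\to\sO_X^{j+1}$ is not surjective, and let $X_r=X$. We show that in the Chow group with integer coefficients
\begin{equation}\label{e:main}
[X]\virt=\alpha_0+p\,\alpha_1+\cdots+p^r\alpha_r,\qquad \alpha_j\text{ supported on }X_j
\end{equation}
(cf. Theorem \ref{thmain}). In particular, \emph{a surjection $Ob_X\to\sO_X^r$ makes the virtual class divisible by $p^r$}. The exponent is optimal. Nothing is assumed about the size of $p$, about lifting to characteristic zero or about derived structures.

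There is also a formula for a surjection from $Ob_X$ onto any vector bundle $F$ of rank $r$. Over $\CC$, such a surjection produces a reduced class with $[X]\virt=c_r(F)\cap[X]^{\mathrm{red}}$ (\cite{KL, MPT}). In characteristic $p$, we have
\begin{equation}\label{e:red}
[X]\virt=\sum_{j=0}^r c_{r-j}(F)\cap\epsilon_j,\qquad \epsilon_j\in p^jA_*(X),
\end{equation}
for canonical classes $\epsilon_j$ (cf. Theorem \ref{thred}). Setting $p=0$ in \eqref{e:main} and \eqref{e:red} gives back the statements over $\CC$. As applications we obtain congruences for counts of curves on surfaces and threefolds (cf. Corollaries \ref{surf} and \ref{three}).

\medskip
The cone reduction of \cite[\S4]{KL} says that the intrinsic normal cone is supported in the kernel of $\sigma$. Its proof uses that differentiation lowers the order of vanishing of a function on a curve by exactly one. This suggests that in characteristic $p$ the components outside the kernel have multiplicities divisible by $p$, which is true. Multiplicities do not explain the higher powers of $p$, however: the cone can be irreducible of multiplicity $p$ while $r$ is arbitrarily large (cf. Example \ref{mult}).

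The new point is that, away from the kernel, the tautological line bundle of the normalized cone has a connection with vanishing $p$-curvature. By Cartier descent (\cite[\S5]{Katz}), such a line bundle on a smooth variety is a $p$-th power. Our spaces are singular and no resolution of singularities is available. We show instead that connections of this kind pass to divisors of the normalization, so that each intersection with the first Chern class gains a factor $p$. To use this we keep track of the scaling action on the cone, as in Thomas's treatment \cite{Th} of Siebert's formula \cite{Sie}.

\medskip
In \S\ref{S:Cone}, we prove the cone reduction theorem (cf. Theorem \ref{thcone}). In \S\ref{S:Div}, we deduce \eqref{e:main} and \eqref{e:red} and give the examples and applications. In \S\ref{S:Pull}, we study the localized virtual class modulo $p$. It need not be deformation invariant (cf. Example \ref{notclosed}). It is deformation invariant, and satisfies torus localization, when the cosection is closed (cf. Theorem \ref{thpull} and Corollary \ref{torus}). The word comes from the interpretation of cosections as $(-1)$-shifted one-forms in \cite{KP}.

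The limits of these results are as follows. For complex varieties they give congruences only (cf. Remark \ref{complex}). We do not know whether a cosection which lifts modulo $p^n$ gives divisibility by $p^n$. We do not prove a wall crossing formula, and our torus localization formula assumes a global embedding.

Throughout, $k$ is algebraically closed of characteristic $p>0$, and all schemes, algebraic spaces and stacks are of finite type over $k$. Differentials are taken over $k$. A \emph{quotient stack} is the quotient of an algebraic space by a linear algebraic group. Chow groups have integer coefficients and are those of \cite{EG, Kr1}.

\section{Cone reduction in positive characteristic}\label{S:Cone}

In this section, we show that the part of the intrinsic normal cone on which a cosection can be nonzero is highly divisible by $p$ (cf. Theorem \ref{thcone}).

\subsection{Cartier connections}
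Let $S$ be a reduced scheme and let $K(S)$ be the product of its function fields. A \emph{rational form} on $S$ is an element of $\Omega_{K(S)}$. We call it \emph{regular} if near every point it is the image of a section of the sheaf $\Omega_S$ of K\"ahler differentials. We call it \emph{logarithmic} if it equals $\dlog\varphi=d\varphi/\varphi$ for some $\varphi\in K(S)^\times$.

\begin{lemm}\label{descent}
Let $\pi:S'\to S$ be smooth and surjective, with $S$ reduced.
\begin{enumerate}
\item A rational form $\omega$ on $S$ is regular (resp. logarithmic) if and only if $\pi^*\omega$ is.
\item A rational form on $S'$ whose two pullbacks to $S'\times_SS'$ agree is the pullback of a unique rational form on $S$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Both properties are preserved by pullback. Suppose $\pi^*\omega$ is regular. The inclusion $\pi^*\Omega_S\to\Omega_{S'}$ is locally split, so $\pi^*\omega$ is locally the image of a section of $\pi^*\Omega_S$. Hence the class of $\omega$ in the quasi-coherent sheaf $\mathrm{coker}(\Omega_S\to\Omega_{K(S)})$ pulls back to zero. It vanishes by faithful flatness.

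For the other property we use Cartier's theorem (\cite[Theorem 9.2.2]{GS}): a one-form over a function field is logarithmic if and only if it is closed and fixed by the Cartier operator. The field extensions given by $\pi$ are separable, so pullback is injective on one-forms and two-forms. It commutes with $d$ and with the Cartier operator. Hence the criterion descends.

(2) After shrinking $S'$ and $S$, we may assume that both are smooth and that the form is regular. Project the equality of its two pullbacks to the differentials relative to the second factor. We find that the form has zero image in $\Omega_{S'/S}$. So it is a section of $\pi^*\Omega_S$, and flat descent applies.
\end{proof}

In particular, both notions make sense on reduced algebraic spaces.

\begin{defi}\label{cartier}
Let $L$ be a line bundle on a reduced algebraic stack $B$. A \emph{Cartier connection} on $L$ assigns a regular logarithmic form $\omega(e)$ on $S$ to each smooth morphism $S\to B$ from a scheme and each frame $e$ of $L|_S$. The assignment must commute with smooth pullback and satisfy
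$$\omega(ae)=\omega(e)+\dlog a\qquad\text{for every unit }a.$$
A generically invertible rational section $s$ of $L$ is \emph{horizontal} if $\omega(e)=\dlog(e/s)$ for all $e$.
\end{defi}

Fix a smooth atlas $S\to B$ with a frame $e$. By Lemma \ref{descent}, a Cartier connection is the same as a regular logarithmic form $\omega$ on $S$ such that
\begin{equation}\label{e:cocycle}
pr_1^*\omega-pr_2^*\omega=\dlog(pr_1^*e/pr_2^*e)\quad\text{on }S\times_BS.
\end{equation}
Cartier connections pull back along smooth morphisms. They also pull back to the normalization, because a regular form stays regular there.

\begin{lemm}\label{restrict}
Let $L$ be a line bundle with a Cartier connection on a normal algebraic stack $B$, and let $D\subset B$ be a prime divisor.
\begin{enumerate}
\item The order along $D$ of a horizontal rational section is divisible by $p$.
\item The restriction $L|_D$ has a Cartier connection.
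\end{enumerate}
\end{lemm}

\begin{proof}
Choose $S$, $e$ and $\omega=\dlog\varphi$ as above. Let $D_S\subset S$ be the preimage of $D$, and let $\eta$ be a generic point of $D_S$ with uniformizer $z$. Since $k$ is perfect, $S$ and $D_S$ are smooth at $\eta$. Hence $\Omega_{S,\eta}$ is free and $dz$ is part of a basis. Write $\varphi=z^mw$ with $w$ a unit at $\eta$. The form
$$\omega=m\,\frac{dz}{z}+\frac{dw}{w}$$
lies in $\Omega_{S,\eta}$, so $p$ divides $m$. Taking $\varphi=e/s$ proves (1).

Restricting $\omega\in\Omega_{S,\eta}$ to the residue field of each $\eta$ gives a rational form $\omega_D$ on $D_S$. It is logarithmic, because $\omega=\dlog w$ at $\eta$. To see that it is regular, let $x\in D_S$ and let $\tilde\omega$ be a K\"ahler differential representing $\omega$ on a neighborhood of $x$. At each generic point $\eta$ of $D_S$ in that neighborhood we have $\tilde\omega=\omega$, because $\Omega_{S,\eta}$ is torsion free. Hence $\tilde\omega|_{D_S}$ represents $\omega_D$ near $x$. Finally, \eqref{e:cocycle} restricts to the same identity for $\omega_D$. This proves (2).
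\end{proof}

Part (2) is the reason for using K\"ahler differentials at the singular points. A form which is only assumed to have no poles in codimension one may acquire poles on $D$.

\begin{prop}\label{gain}
Let $L$ be a line bundle on an algebraic space $P$. Let $\Gamma\subset A_*(P)$ be the subgroup generated by the classes $q_*[B]$, where $q:B\to P$ is finite, $B$ is integral and $q^*L$ has a Cartier connection. Then
$$c_1(L)\cap\Gamma\subset p\,\Gamma.$$
\end{prop}

\begin{proof}
Consider a generator $q_*[B]$. We may replace $B$ by its normalization. Choose a dense open subscheme with a frame $e$ of $q^*L$, and write $\omega(e)=\dlog\varphi$. Then $s=e/\varphi$ is a horizontal rational section on $B$. By Lemma \ref{restrict}, we have $\dv(s)=p\sum n_i[D_i]$, and $q^*L$ has a Cartier connection on each $D_i$. Hence $c_1(L)\cap q_*[B]=p\sum n_iq_*[D_i]$ lies in $p\,\Gamma$.
\end{proof}

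\subsection{The wild part of the normal cone}
Let $X\to Y$ be a morphism from a Deligne-Mumford stack to an integral scheme. Until \S\ref{S:Pull}, only $Y=\Spec k$ is needed. A \emph{chart} consists of an \'etale morphism $U\to X$ and a closed embedding over $Y$ of $U$ into an affine scheme $A$ smooth over $Y$. Let $I$ be the ideal of $U$ and put
$$M(U,A)=\Spec\bigoplus_{n\in\ZZ}I^n\tau^{-n},\qquad I^n=\sO_A\text{ for }n\le0.$$
This scheme is reduced, and its Cartier divisor $\tau=0$ is the normal cone $C_{U/A}$. By \cite[\S5.1]{Kr1} (see also \cite{KKP}), these schemes form a smooth atlas of an algebraic stack $M^\circ_{X/Y}$, in which $\tau=0$ is the intrinsic normal cone $\fC_{X/Y}$ and $\tau\ne0$ is $Y\times\Gm$.

The gradings define an action of $T=\Gm$, which is the scaling action on the cone. On the quotient $\fM=[M^\circ_{X/Y}/T]$, the function $\tau$ becomes a section of a line bundle $L$. Up to sign, $c_1(L)$ is the equivariant parameter $t$.

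\begin{defi}
Let $\fM^w\subset\fM$ be the open substack on which $\dlog(e/\tau)$ is regular, where $e$ is a local frame of $L$. The \emph{wild part} $\fC^w_{X/Y}$ is the open substack of $\fC_{X/Y}$ lying over $\fM^w$.
\end{defi}

The condition does not depend on the frame, and it is smooth local by Lemma \ref{descent}. By construction, $\omega(e)=\dlog(e/\tau)$ is a Cartier connection on $L|_{\fM^w}$ for which $\tau$ is horizontal.

\begin{lemm}\label{wild}
In a chart, let $g\in I$ satisfy $dg\in I\Omega_A$, and put $u=g/\tau$. Then every point of $C_{U/A}$ at which $u\neq0$ maps to $\fC^w_{X/Y}$.
\end{lemm}

\begin{proof}
Write $dg=\sum a_i\theta_i$ with $a_i\in I$ and $\theta_i\in\Omega_A$. The functions $u$ and $a_i/\tau$ are regular on $M(U,A)$. Therefore
$$\frac{d\tau}{\tau}=\frac{dg}{g}-\frac{du}{u}=\frac1u\Big(\sum_i\frac{a_i}{\tau}\,\theta_i-du\Big)$$
is regular wherever $u$ is invertible.
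\end{proof}

The following replaces the cone reduction of \cite{KL}.

\begin{theo}\label{thcone}
Let $P$ be a pure dimensional quotient stack with a smooth morphism to $[\fC^w_{X/Y}/T]$. Then the multiplicities of all components of $P$ are divisible by $p$. Moreover, for every $n\ge1$ there are classes $\beta_1,\dots,\beta_n\in A_*(P)$ such that
$$[P]=p\,\beta_1\qquad\text{and}\qquad t\,\beta_j=p\,\beta_{j+1}\quad(1\le j<n).$$
In particular, $t^{n-1}[P]$ is divisible by $p^n$.
\end{theo}

\begin{proof}
In codimension at most $n$, the Chow groups of $P$ are by definition those of an algebraic space which is open in a suitable vector bundle over $P$. This space is smooth over $P$. So we may assume that $P$ is an algebraic space.

Let $\nu:\widetilde\fM\to\fM^w$ be the normalization and write $\dv(\nu^*\tau)=\sum m_i[D_i]$. By Lemma \ref{restrict}, each $m_i$ is divisible by $p$ and each $L|_{D_i}$ has a Cartier connection. As $\nu$ is finite and birational, $\sum m_i\nu_*[D_i]$ is the fundamental cycle of $[\fC^w_{X/Y}/T]$. Let $q_i:P_i\to P$ be the base change of $D_i\to[\fC^w_{X/Y}/T]$. By flat pullback we have the equality of cycles
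$$[P]=\sum_i m_i\,q_{i*}[P_i].$$
This proves the first assertion.

Each $P_i$ is smooth over $D_i$. So it is reduced, and $L$ has a Cartier connection on each component of its normalization. Hence $\beta_1=\sum(m_i/p)\,q_{i*}[P_i]$ lies in the group $\Gamma$ of Proposition \ref{gain}. That proposition gives $\beta_2,\dots,\beta_n\in\Gamma$ successively.
\end{proof}

\begin{rema}
In characteristic zero, the proof of Lemma \ref{restrict}(1) gives $m_i=0$. So the wild part is empty, and Lemma \ref{wild} becomes the cone reduction of \cite{KL}.
\end{rema}

\section{The $p$-adic localization formula for virtual cycles}\label{S:Div}

In this section, we prove \eqref{e:main} and \eqref{e:red} (cf. Theorems \ref{thmain} and \ref{thred}).

\subsection{Localization and divisibility}
Let $X$ be a connected Deligne-Mumford quotient stack. Let $\phi:E\to\LL_X$ be a perfect obstruction theory of rank $v$ with a global resolution $E=[E^{-1}\to E^0]$. These assumptions hold for any perfect obstruction theory on a connected quasi-projective scheme. No global embedding into a smooth stack is required.

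Put $V=(E^{-1})^\vee$ and $\fE=[V/(E^0)^\vee]$. The cone $C=\fC_X\times_\fE V\subset V$ is pure dimensional and smooth over $\fC_X$, and $[X]\virt=0^!_V[C]$. Let $T$ act trivially on $X$ and by scaling on $V$. We then have the equivariant Gysin isomorphism
$$0^!_V:A^T_*(V)\longrightarrow A^T_*(X)=A_*(X)[t].$$
The polynomial $\Phi(t)=0^!_V[C]$ has constant term $[X]\virt$. It does not depend on the resolution, as it corresponds to the class of $\fC_X$ in $A^T_*(\fE)$. We fix the sign of $t$ so that a vector bundle $F$ of rank $r$ with the scaling action has Euler class $e_t(F)=\sum_ic_{r-i}(F)t^i$.

\begin{lemm}\label{cos}
Let $\sigma:Ob_X\to F$ be a homomorphism to a vector bundle, and let $K\subset V$ be the preimage of the zero section under the induced map $V\to F$. Then $C-K$ maps to $\fC^w_X$.
\end{lemm}

\begin{proof}
The statement is \'etale local. After trivializing $F$ and taking the components of $\sigma$ one at a time, we may assume $F=\sO_X$. Since $Ob_X$ is the cokernel of $(E^0)^\vee\to V$, the cosection is a section of $\ker(E^{-1}\to E^0)=h^{-1}(E)$. In a chart, $\phi$ sends it to an element of
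$$h^{-1}(\LL_X)|_U=\ker\big(d:I/I^2\longrightarrow\Omega_A|_U\big).$$
This is the class of some $g\in I$ with $dg\in I\Omega_A$. The linear function $\sigma$ on $\fE$ pulls back to $g/\tau$ on $C_{U/A}$. Now apply Lemma \ref{wild}.
\end{proof}

Thus Theorem \ref{thcone} applies to $P=[(C-K)/T]$.

\begin{theo}\label{thmain}
Let $\sigma_1,\dots,\sigma_r:Ob_X\to\sO_X$ be cosections. For $0\le j<r$, let $X_j$ be the closed substack where $(\sigma_1,\dots,\sigma_{j+1})$ is not surjective, and let $X_r=X$. Let $\imath_j:X_j\to X$ be the inclusions. Then there are classes $\alpha_j\in A_v(X_j)$ such that
$$[X]\virt=\sum_{j=0}^rp^j\,\imath_{j*}\alpha_j.$$
In particular, if there is a surjection $Ob_X\to\sO_X^r$, then $[X]\virt\in p^rA_v(X)$.
\end{theo}

\begin{proof}
Let $K\subset V$ be the common zero locus of the $\sigma_i$. Theorem \ref{thcone} gives classes $\beta_1,\dots,\beta_r\in A^T_*(C-K)$. Extend them to homogeneous classes on $C$ and put
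$$\gamma_0=[C]-p\beta_1,\qquad \gamma_j=t\beta_j-p\beta_{j+1}\quad(1\le j<r).$$
By excision, each $\gamma_j$ comes from $A^T_*(C\cap K)$. The definitions telescope to
$$t^{r-1}[C]=\sum_{j=0}^{r-1}p^jt^{r-1-j}\gamma_j+p^r\beta_r.$$
Apply $0^!_V$ and take the coefficient of $t^{r-1}$. Writing $\{\cdot\}_j$ for the coefficient of $t^j$, we obtain
$$[X]\virt=\sum_{j=0}^{r-1}p^j\{0^!_V\gamma_j\}_j+p^r\{0^!_V\beta_r\}_{r-1}.$$

Over $X-X_j$, the locus $K$ is contained in a subbundle of $V$ whose quotient is trivial of rank $j+1$. By the self-intersection formula, the restriction of $0^!_V\gamma_j$ to $X-X_j$ is divisible by $t^{j+1}$. Hence $\{0^!_V\gamma_j\}_j$ vanishes there, and so it comes from $A_v(X_j)$.
\end{proof}

Next let $\sigma:Ob_X\to F$ be a surjection onto a vector bundle of rank $r$. The polynomial $e_t(F)$ is monic, so we can expand in $t^{-1}$ and define classes $\epsilon_j\in A_{v+r-j}(X)$ by
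\begin{equation}\label{e:eps}
e_t(F)^{-1}\cap\Phi(t)=\sum_{j}\epsilon_j\,t^{-j}\ \in A_*(X)((t^{-1})).
\end{equation}
If $C$ is supported in the subbundle $K$, as it always is over $\CC$, then $\epsilon_0$ is the reduced virtual class $0^!_K[C]$ and $\epsilon_j=0$ for $j>0$.

\begin{theo}\label{thred}
For every $j\ge1$, the class $\epsilon_j$ is divisible by $p^j$. Moreover
$$[X]\virt=\sum_{j=0}^rc_{r-j}(F)\cap\epsilon_j.$$
\end{theo}

\begin{proof}
For the formula, multiply \eqref{e:eps} by $e_t(F)$ and take the constant term. By excision and the self-intersection formula,
$$A^T_*(V-K)=A_*(X)[t]\big/e_t(F)A_*(X)[t].$$
Dividing by $e_t(F)$ and taking the coefficient of $t^{-1}$ therefore defines a homomorphism $A^T_*(V-K)\to A_*(X)$. It sends $t^{j-1}[C-K]$ to $\epsilon_j$. The former class is divisible by $p^j$ by Theorem \ref{thcone}.
\end{proof}

\begin{exam}
Let $X=\Spec k[x_1,\dots,x_r]/(x_1^p,\dots,x_r^p)$ and $E=\LL_X$. Then $Ob_X=\sO_X^r$ and $[X]\virt$ has degree $p^r$. So the exponent in Theorem \ref{thmain} is optimal.

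Next let $x$ be the tautological section on the total space of $\sO_{\PP^n}(1)$. Let $X=\{x^p=0\}$ and $E=\LL_X$, so that $F=Ob_X=\sO_X(p)$ and $\Phi(t)=p[\PP^n]$. If $H$ is the hyperplane class, then $\epsilon_j=p^j(-H)^{j-1}\cap[\PP^n]$. So every exponent in Theorem \ref{thred} is optimal.
\end{exam}

\begin{exam}\label{mult}
Let $A$ be the total space of $\sO_{\PP^{r-1}}(-1)$, with tautological section $x$. Choose forms $a_1,\dots,a_r$ of degree $p$ with no common zero. The functions $a_ix^p$ on $A$ cut out $X=\{x^p=0\}$ and define a perfect obstruction theory of rank zero. Their differentials vanish on $X$, so $Ob_X=\sO_X^r$. The cone $C$ is the line subbundle $\sO_X(-p)\subset\sO_X^r$, which is irreducible of multiplicity $p$. Nevertheless
$$\deg[X]\virt=p\int_{\PP^{r-1}}\frac1{1-pH}=p^r.$$
\end{exam}

\subsection{Curves on surfaces and threefolds}
Let $S$ be a smooth projective surface. Let $X$ be a connected component of the Hilbert scheme of effective divisors on $S$. We give $X$ its usual perfect obstruction theory, whose obstruction space at $D$ is $H^1(\sO_D(D))$ (cf. \cite{DKO}). The cosections below are those used over $\CC$ in \cite{CK}.

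\begin{coro}\label{surf}
Let $\Lambda\subset H^0(K_S)$ be a subspace of dimension $r$ such that $\Lambda\cap H^0(K_S-D)=0$ for all $D\in X$. Then $[X]\virt$ is divisible by $p^r$.
\end{coro}

\begin{proof}
The connecting maps $H^1(\sO_D(D))\to H^2(\sO_S)$ define a homomorphism $Ob_X\to H^2(\sO_S)\otimes\sO_X$. Compose it with the surjection $H^2(\sO_S)\to\Lambda^\vee$ given by Serre duality. The cokernel of the composite at $D$ is dual to $\Lambda\cap H^0(K_S-D)$. So Theorem \ref{thmain} applies.
\end{proof}

\begin{exam}\label{Enriques}
Let $p=2$ and let $S$ be a non-classical Enriques surface. Then $K_S\cong\sO_S$, and the identity component of the Picard scheme has length two (\cite{BM}). Let $N$ be a very ample line bundle without higher cohomology. The component $X$ containing $|N|\cong\PP^n$ is a $\PP^n$-bundle over a scheme of length two, and its virtual dimension is $n$. Hence $[X]\virt=2[\PP^n]$, although $Ob_X\to H^2(\sO_S)\otimes\sO_X=\sO_X$ is surjective.
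\end{exam}

Now let $W$ be a smooth projective threefold and suppose $p\ne2$. Let $X$ be a connected projective scheme with a family $\mathcal I$ of perfect complexes on $W$ of rank one and trivial determinant. Suppose $X$ has a perfect obstruction theory whose obstruction sheaf is the trace free relative $\mathcal Ext^2(\mathcal I,\mathcal I)_0$, compatibly with base change. This is the setting of ideal sheaves of curves and of stable pairs (cf. \cite{HT}).

Let $\At$ denote the Atiyah class along $W$. Since $X$ is connected and projective, the class $\beta=\frac12\tr(\At^2)\in H^2(\Omega_W^2)$ is the same at all closed points of $X$.

\begin{coro}\label{three}
If contraction with $\beta$ defines a map $H^1(T_W)\to H^3(\Omega_W)$ of rank $r$, then $[X]\virt$ is divisible by $p^r$.
\end{coro}

\begin{proof}
We use the semiregularity map of \cite{BuFl},
$$\sigma:Ob_X\longrightarrow H^3(\Omega_W)\otimes\sO_X,\qquad \eta\longmapsto\tr(\At\circ\,\eta).$$
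Fix a closed point of $X$ and let $\xi\in H^1(T_W)$. The class $\eta=\xi\lrcorner\At$ is trace free, because the determinant is trivial. Contraction is a derivation and the trace is cyclic, so $\sigma(\eta)=\pm\,\xi\lrcorner\beta$. Thus at every closed point the image of $\sigma$ contains the $r$-dimensional subspace $H^1(T_W)\lrcorner\beta$. Compose $\sigma$ with a linear projection onto this subspace and apply Theorem \ref{thmain}.
\end{proof}

\begin{rema}\label{complex}
Suppose $X$ is the special fiber of a projective scheme with a relative perfect obstruction theory over a discrete valuation ring of mixed characteristic. Virtual Chern numbers of vector bundles on the family are the same on both fibers. So a surjection $Ob_X\to\sO_X^r$ on the special fiber alone makes these numbers divisible by $p^r$ in characteristic zero. Conversely, one nonzero such number bounds $r$ by its $p$-adic valuation.
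\end{rema}

\section{Virtual pullback and torus localization modulo $p$}\label{S:Pull}

In this section, we construct the cosection localized virtual pullback modulo $p$ (cf. Theorem \ref{thpull}) and derive a torus localization formula from it. We work with schemes and write $\bar A_*=A_*\otimes\FF_p$.

Let $f:X\to Y$ be a morphism with a relative perfect obstruction theory $E=[E^{-1}\to E^0]$. Define $V$ and $\fE$ as in \S\ref{S:Div}. Let $\sigma:Ob_{X/Y}\to\sO_X$ be a cosection, let $u$ be the induced linear function on $V$, and put $V(\sigma)=\{u=0\}$. As in Lemma \ref{cos}, in each chart $U\subset A$ the cosection determines a function $g\in I$ modulo $I^2$.

\begin{defi}
The cosection $\sigma$ is \emph{closed} if $X$ is covered by charts in which
\begin{equation}\label{e:closed}
dg\in I^2\,\Omega_A+I\,dI.
\end{equation}
\end{defi}

Here $\Omega_A$ is still the sheaf of differentials over $k$. The condition does not depend on the choice of $g$, and it is preserved by every base change $Y'\to Y$. It holds for instance when $g\in I^2$, or when $g$ is a $p$-th power modulo $I^2$.

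\subsection{The localized Gysin map}
We recall the construction of \cite[\S2]{KL}, in a form which works with integer coefficients. Let $\rho:\tilde X\to X$ be the blowup of the ideal $\sigma(Ob_{X/Y})$, with exceptional divisor $D$. The cosection gives a surjection $\rho^*V\to\sO(-D)$, whose kernel we denote by $\tilde K$.

The proper morphism $\tilde K\to V(\sigma)$ is an isomorphism over $X-X(\sigma)$. By \cite[Example 1.8.1]{Ful}, the sequence
$$A_*(\tilde K|_D)\longrightarrow A_*(\tilde K)\oplus A_*(V|_{X(\sigma)})\longrightarrow A_*(V(\sigma))\longrightarrow0$$
is exact. Define $0^!_\loc:A_*(V(\sigma))\to A_*(X(\sigma))$ to be $\alpha\mapsto-\rho_*(D\cdot0^!_{\tilde K}\alpha)$ on the first summand and $0^!_V$ on the second. The two maps agree on $A_*(\tilde K|_D)$ by the self-intersection formula.

Pulling back $\tilde X$, $\tilde K$ and the pseudo-divisor $D$ defines $0^!_\loc$ over any $X$-scheme. By its construction it commutes with proper pushforward, flat pullback and intersection with divisors, and it lifts $0^!_V$.

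\begin{lemm}\label{divu}
Let $X'$ be an $X$-scheme and let $q:Z\to V|_{X'}$ be a proper morphism from an integral scheme on which $u$ is not identically zero. Then $0^!_\loc\,q_*\dv(u|_Z)=0$.
\end{lemm}

\begin{proof}
We may replace $Z$ by its strict transform and work over $\tilde X\times_XX'$. The function $u$ is the product of the equations of the divisors $\rho^*V|_D$ and $\tilde K$ of $\rho^*V$. Hence $\dv(u|_Z)=D\cdot[Z]+\tilde K\cdot[Z]$. The first term contributes $\rho_*(D\cdot0^!_{\rho^*V}q_*[Z])$. The second contributes the negative of this class, because $0^!_{\tilde K}(\tilde K\cdot q_*[Z])=0^!_{\rho^*V}q_*[Z]$.
\end{proof}

\subsection{Localized virtual pullback}
Suppose $\sigma$ is closed. Let $Y'$ be an integral $Y$-scheme, let $X'=X\times_YY'$, and let
$$C(Y')=\fC_{X'/Y'}\times_\fE V\subset V|_{X'}.$$
By \eqref{e:closed}, Lemma \ref{wild} and Theorem \ref{thcone}, the components of $C(Y')$ on which $u$ does not vanish have multiplicities divisible by $p$. So modulo $p$ the cycle $[C(Y')]$ is a cycle on $V(\sigma)|_{X'}$. We define
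$$f^!_\sigma[Y']=0^!_\loc[C(Y')]\in\bar A_*(X'(\sigma))$$
and extend linearly to cycles on any $Y$-scheme. For $Y=\Spec k$, we write $[X]\virtloc=f^!_\sigma[Y]$.

\begin{theo}\label{thpull}
Let $\sigma$ be closed. Then for every $Y$-scheme $Y'$, the map $f^!_\sigma$ passes to rational equivalence and defines
$$f^!_\sigma:\bar A_*(Y')\longrightarrow\bar A_*(X'(\sigma)).$$
These maps commute with proper pushforward, flat pullback and refined Gysin maps. They lift the virtual pullback $f^!$ modulo $p$. In particular, if $Y$ is smooth, then $f^!_\sigma[Y]$ restricts to $[X_y]\virtloc$ at every closed point $y\in Y$.
\end{theo}

\begin{proof}
The assignment $[Y']\mapsto[C(Y')]$ commutes with proper pushforward and flat pullback at the level of cycles (cf. \cite[\S4.2]{Ful}, \cite{Man}). Hence so does $f^!_\sigma$, and it clearly lifts $f^!$. By \cite[Theorem 17.1]{Ful}, the remaining assertions follow once $f^!_\sigma$ is known to commute with the Gysin map of $\{0\}\subset\bbA^1$. So let $Y'$ be integral and let $y$ be a nonzero regular function on $Y'$. We must show that
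\begin{equation}\label{e:comm}
f^!_\sigma[\dv y]=y^!f^!_\sigma[Y']\quad\text{in }\bar A_*(X'(\sigma)\cap\{y=0\}),
\end{equation}
where $y^!$ is intersection with the divisor $y=0$.

We use the explicit rational equivalence between the two orders of intersection with $\tau=0$ and $y=0$, as in \cite{Kr2}. For a prime divisor $Z$ in the normalization of $M^\circ_{X'/Y'}$, put
$$m_Z=\ord_Z\tau,\qquad n_Z=\ord_Zy,\qquad \varphi_Z=(y^{m_Z}\tau^{-n_Z})|_Z.$$
Up to sign, $\varphi_Z$ is the tame symbol of $\tau$ and $y$. Hence $\sum_Z\dv(\varphi_Z)=0$ as a cycle.

Push this identity forward to $\fC_{X'/Y'}$ and pull it back to $C(Y')$. The divisors with $m_Z=0$ and $n_Z>0$ cover the deformation spaces over the components of $\dv y$. They contribute $-[C(\dv y)]$. Each divisor with $m_Z>0$ gives an integral scheme finite over $C(Y')$, which we again call $Z$. Omitting pushforwards from the notation, we have $[C(Y')]=\sum m_Z[Z]$ and
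\begin{equation}\label{e:tame}
[C(\dv y)]=\sum_{m_Z>0,\ n_Z=0}m_Z\dv(y|_Z)+\sum_{m_Z>0,\ n_Z>0}\dv(\varphi_Z).
\end{equation}
We reduce \eqref{e:tame} modulo $p$ and examine its terms.

Suppose first that $u|_Z=0$. If $n_Z=0$, the term is $m_Z\,y^![Z]$. If $n_Z>0$, the term is rationally equivalent to zero in $V(\sigma)|_{X'}\cap\{y=0\}$, and $y^![Z]=0$ as well. After applying $0^!_\loc$, these terms add up to the right side of \eqref{e:comm}.

Suppose next that $u|_Z\neq0$. Then $p$ divides $m_Z$ by Lemmas \ref{wild} and \ref{restrict}. So the term vanishes modulo $p$ if $n_Z=0$. If $n_Z>0$, work at a generic point of $Z$ in the normalization $\tilde M$ of a chart satisfying \eqref{e:closed}. There $g=\tau\tilde u$, where $\tilde u$ is a unit restricting to $u$. Every element of $I$ is divisible by $\tau$, so \eqref{e:closed} gives
$$\dlog g\in\tau\,\Omega_{\tilde M}+\sO_{\tilde M}\,d\tau.$$
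Hence $\dlog g$ restricts to zero on $Z$. As $p$ divides $m_Z$, we have
$$\dlog(y^{m_Z}\tau^{-n_Z})=-n_Z\dlog\tau=n_Z(\dlog\tilde u-\dlog g).$$
Restricting to $Z$, we find that $\varphi_Z/u^{n_Z}$ has zero differential. It is therefore a $p$-th power in the function field of $Z$, and
$$\dv(\varphi_Z)\equiv n_Z\dv(u|_Z)\pmod p.$$
The cycle on the right lies in $V(\sigma)|_{X'}\cap\{y=0\}$, and $0^!_\loc$ kills it by Lemma \ref{divu}. This proves \eqref{e:comm} and the theorem.
\end{proof}

Over $\CC$, deformation invariance holds for every cosection of the absolute obstruction sheaf (\cite[Theorem 5.2]{KL}). In characteristic $p$, that assumption is not enough.

\begin{exam}\label{notclosed}
Let $Y=\Spec k[y]$ and $X=\Spec k[y,z]/(y^p)$, with the obstruction theory given by the equation $y^p$. The relative and absolute obstruction sheaves both equal $\sO_X$. Let $\sigma=z$. Then $g=zy^p$ and $dg=y^pdz$, so \eqref{e:closed} fails. The locus $X(\sigma)$ is proper over $Y$. The fiber of $X$ over $y=0$ is a line whose localized virtual class has degree $-1$, while all other fibers are empty. So the localized degree is not constant, even modulo $p$.
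\end{exam}

\subsection{Torus localization}
Let $G=\Gm$ act linearly on a smooth quasi-projective variety $A$, and let $w$ be the equivariant parameter. Let $i:X\to A$ be an invariant closed subscheme with ideal $I$. Suppose the perfect obstruction theory is $[V^\vee\to\Omega_A|_X]$, given by an equivariant surjection $V^\vee\to I/I^2$. Let $\sigma$ be an invariant cosection satisfying \eqref{e:closed} locally on $A$.

The fixed locus $X^G=X\cap A^G$ inherits the same data, with $V$ replaced by the fixed part of $V|_{X^G}=V^{\mathrm{fix}}\oplus V^{\mathrm{mv}}$. Let $N$ be the normal bundle of $A^G$, and let $\imath$ denote the inclusions of the fixed loci.

\begin{coro}\label{torus}
Suppose the fixed locus of $\mu_p\subset G$ in $A$ equals $A^G$. Then
$$[X]\virtloc=\imath_*\Big(\frac{e(V^{\mathrm{mv}})}{e(N)}\cap[X^G]\virtloc\Big)\quad\text{in }\bar A^G_*(X(\sigma))[w^{-1}].$$
\end{coro}

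\begin{proof}
We follow the argument of \cite{GP}. By the generic slice theorem for torus actions (\cite[Proposition 4.10]{Tho}), $A-A^G$ is stratified by products of a variety with trivial action and an orbit $G/\mu_n$. By assumption, $n$ is prime to $p$. The equivariant Chow groups of such a stratum are killed by $nw$. Hence $[A]$ comes from $A^G$ in $\bar A_*^G(A)[w^{-1}]$. The weights of $N$ are also prime to $p$, so the self-intersection formula gives
$$[A]=\imath_*\big(e(N)^{-1}\cap[A^G]\big).$$

Theorem \ref{thpull} holds equivariantly, because the mixed spaces defining equivariant Chow groups are locally products and so inherit \eqref{e:closed}. Apply $i^!_\sigma$, formed with the relative obstruction theory $V^\vee[1]$. The left side becomes $0^!_\loc[C_{X/A}]=[X]\virtloc$. On the right side, $i^!_\sigma$ commutes with $\imath_*$ and with Chern classes. The cone $C_{X^G/A^G}$ lies in $V^{\mathrm{fix}}$, and $\sigma$ vanishes on $V^{\mathrm{mv}}$. Hence $i^!_\sigma[A^G]=e(V^{\mathrm{mv}})\cap[X^G]\virtloc$, and the formula follows.
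\end{proof}

\end{document}
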